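# The Complexity of Finding Any Singular Vector of a Tensor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every real tensor has a tuple of singular vectors, and every real symmetric tensor has an eigenvector. Known NP-hardness results concern the largest singular value or a prescribed one, and leave open whether *some* solution can be computed efficiently. We prove that finding any $\varepsilon$-approximate singular vector triple of a tensor of order three is PLS-complete, where $\varepsilon$ is given in binary. The complexity depends on the parity of the dimensions: the problem is CLS-complete when all three are odd, and PLS-complete for every other parity pattern. The same dichotomy holds for eigenvectors of symmetric tensors of each even order $d\ge4$. For odd order $d\ge 3$ we obtain CLS-completeness in odd dimension. Our proofs use quadratic penalties related to the copy gadget of Hollender, Maystre and Nagarajan, in which an adversary both enforces an equation and transmits a derivative.

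## 1 Introduction

Singular vectors of matrices can be computed in time polynomial in the input size and the number of bits of accuracy. Lim [Lim05] and Qi [Qi05] extended the spectral theory of matrices to tensors. The singular vectors of a tensor of order three are the critical points of its trilinear form on a product of three unit spheres. The eigenvectors of a symmetric tensor are the critical points of its homogeneous polynomial on one sphere. These are the points sought by the standard methods for rank-one approximation, such as alternating least squares and tensor power iteration [DDV00, KM11].

**Hardness of Tensor Problems:** Hillar and Lim [HL13] proved that it is NP-hard to compute the largest singular value, or to decide whether a given number is a singular value or an eigenvalue. They also pointed out that it might still be possible to approximate *some* eigenpair efficiently. Their inapproximability theorem does not exclude this, because it fixes the eigenvalue in advance. When any approximate solution is accepted, the search problem is total, so it cannot be NP-hard unless NP = coNP [MP91].

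**Connections to the Complexity of Stationary Points:** Finding a Karush–Kuhn–Tucker (KKT) point over a box is complete for the class CLS [DP11, FGHS22]. This remains true for polynomials of degree five [BR21], for quadratic polynomials [FGHS25], and, by a recent result, for bilinear polynomials [APY26]. These reductions depend on the boundary of the box, which confines the variables and disqualifies maxima lying on it. A sphere has no boundary, and every minimum, maximum and saddle point is a solution. An even polynomial in $n$ variables has at least $n$ antipodal pairs of critical points on the sphere, and a reduction has to make all of them hard to find. We therefore ask:

<p align="center"><i>How hard is it to find a singular vector of a tensor, when any one will do?</i></p>

### 1.1 Our Contributions

We answer this question with a completeness theorem.

**Theorem 1.1 (Informal).** *Finding an approximate singular vector triple of an $n_1\times n_2\times n_3$ tensor is PLS-complete. If the parities of the dimensions are prescribed, the problem is CLS-complete when all three are odd, and PLS-complete otherwise.*

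The proof passes through symmetric tensors, for which we obtain the following.

**Theorem 1.2 (Informal).** *Fix $d\ge3$. Finding an approximate eigenvector of a symmetric tensor of order $d$ is CLS-complete in odd dimension. In even dimension it is PLS-complete if $d$ is even, and it is CLS-hard and in PLS if $d$ is odd.*

Both theorems start at the smallest possible order, since order two is the matrix case. As far as we know, no hardness result for a total search class was available for either problem. We also know of no earlier PLS-hardness result for first-order stationary points of explicit constant-degree polynomials on a smooth compact domain. Hollender and Zampetakis [HZ23] proved PLS-completeness for stationary points in the plane, but their function is given by a Turing machine.

**Techniques.** Hollender, Maystre and Nagarajan [HMN24] remove squares from a quadratic program by duplicating variables. An adversary forces each copy to agree with its original, and the adversary's value carries the derivative of the copy back to the original. They also observe that independent adversaries can be eliminated, which leaves a minimization problem.

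Following them, we remove squares by duplication. We enforce nonlinear equations by quadratic penalties, which can be read as soft versions of their gadget with the adversary eliminated. In particular, a chain of squaring gadgets replaces a box constraint, with the first adversary of the chain supplying the KKT multiplier. This produces a hard instance with no boundary. We then build a quartic form whose critical points are all highly degenerate, and place a small copy of the hard instance at each of them.

**The meaning of PLS-hardness.** The class PLS [JPY88] captures local search, and its complete problems include finding a locally maximal cut [SY91]. It contains CLS, and the containment is strict in the black-box model [BM04]. Unless all of PLS can be solved in polynomial time, no algorithm finds an $\varepsilon$-approximate singular vector triple in time polynomial in the input size and $\log(1/\varepsilon)$. The same then holds for finding a point within distance $\varepsilon$ of an exact triple. High accuracy is needed for such a result: for tensors with bounded entries, Riemannian gradient descent takes time polynomial in the input size and $1/\varepsilon$ [BAC19].

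### 1.2 Other Related Work

**Algorithms and linear convergence.** Power iteration is efficient for orthogonally decomposable tensors [AGHKT14]. The higher-order power method converges linearly for almost all tensors [HL18], with constants that depend on the tensor. Our results indicate that such guarantees cannot be turned into a worst-case polynomial running time.

**Other hardness results.** Majumdar [Maj26] proves $\exists\mathbb R$-hardness of the threshold problem for the spectral norm. Ahmadi and Hall [AH26] prove that approximate critical points of unconstrained cubics are NP-hard to find. Neither is a total search problem.

**Ideas we borrow.** Besides [HMN24], we use the following.

- The valleys in Stage I are a version of the PLS labyrinth of [FGHS22], and the use of periodicity to reach PLS comes from [HZ23].
- Evaluating a circuit at several roundings of its input goes back to [DGP09].
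- Geometrically weighted gate penalties, analysed as backpropagation, are used in [FGHS25].
- Trading a sum of squares for a form with extra linear variables is a device of Nesterov [Nes03].

## 2 Preliminaries

### 2.1 Singular vectors and eigenvectors

We write $|\cdot|$ for the Euclidean norm. All input numbers are rational and given in binary.

**Definition 1.** Let $P$ be a polynomial on $\mathbb R^{n_1}\times\dots\times\mathbb R^{n_k}$. A tuple of unit vectors $(x_1,\dots,x_k)$ is *$\varepsilon$-critical* for $P$ if for each $i$ there is $\lambda_i\in\mathbb R$ with $|\nabla_{x_i}P-\lambda_ix_i|\le\varepsilon$.

The best choice is $\lambda_i=\langle\nabla_{x_i}P,x_i\rangle$. We identify a tensor of order three with a trilinear form $T(u,v,w)$. The three multipliers then all equal $\sigma=T(u,v,w)$, and for $\varepsilon=0$ we recover the usual equations
$$T(\cdot,v,w)=\sigma u,\qquad T(u,\cdot,w)=\sigma v,\qquad T(u,v,\cdot)=\sigma w.$$
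We identify a symmetric tensor of order $d$ with a form, that is, a homogeneous polynomial, of degree $d$.

**Definition 2.** In SingularVector the input is a trilinear form and $\varepsilon>0$. In SymEigenvector$_d$ it is a form of degree $d$ and $\varepsilon>0$. In both problems the goal is to find a rational $\varepsilon$-critical point.

Rational points are dense on the sphere by stereographic projection, so solutions exist.

### 2.2 KKT points and total search problems

Our intermediate problems have a variable $\omega=e^{\mathrm i\varphi}$ on the unit circle $\mathbb S^1\subset\mathbb C=\mathbb R^2$.

**Definition 3.** Let $\mathcal X$ be a box or all of $\mathbb R^n$. A point $(\omega,x)\in\mathbb S^1\times\mathcal X$ is an *$\varepsilon$-KKT point* of $f$ if $|\partial_\varphi f|\le\varepsilon$ and, for each $i$:

1. $\partial_{x_i}f\ge-\varepsilon$, unless $x_i$ is at its upper bound;
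2. $\partial_{x_i}f\le\varepsilon$, unless $x_i$ is at its lower bound.

An instance is *$\omega$-free* if $f$ does not depend on $\omega$. The definition is then the usual one for minimization over $\mathcal X$.

An instance of Iter is a Boolean circuit $S:[M]\to[M]$ with $S(1)>1$. Call $u$ *active* if $S(u)>u$. The goal is to find an active $u$ such that $S(u)$ is not active. We use four published results.

- **(F1)** Iter is PLS-complete [Mor01].
- **(F2)** Finding an $\varepsilon$-KKT point of a quadratic polynomial over $[-1,1]^n$ is CLS-complete [FGHS25].
- **(F3)** CLS = PPAD $\cap$ PLS [FGHS22].
- **(F4)** Suppose that predecessor and successor circuits describe a directed graph with in- and out-degrees at most one, and that a constant positive number of its sources are given. Finding a sink or a further source is in PPAD [GH21].

**Convention on error terms.** Each stage of our reduction chooses a constant number of parameters, one after another. The notation $O(\cdot)$ hides a factor that has polynomially many bits and is computable in polynomial time. This factor may depend on the input of the stage and on parameters already fixed. It never depends on the parameter being chosen or on the solution being analysed. Thus "sufficiently small" and "sufficiently large" parameters have polynomial bit length. We always assume $\varepsilon\le1$.

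### 2.3 Connection between adversaries and sums of squares

Up to affine changes of variables, the copy gadget of [HMN24] is $y(z-x)$, where the adversary $y$ maximizes over an interval. We replace $x$ by a polynomial $g$ in other variables. We also replace the interval by a quadratic cost, so that the adversary has no boundary:
$$\operatorname{copy}_K(z,g,y):=y(z-g)-\frac{y^2}{2K}.$$
Adversaries of different gadgets do not interact, so each can be maximized out separately:
$$\max_{y\in\mathbb R}\operatorname{copy}_K(z,g,y)=\frac K2(z-g)^2,\qquad\text{attained at } y=K(z-g).\tag{1}$$
Our constructions use the right-hand side, and our proofs track $y$. The gadget contributes $y$ to the derivative in $z$ and $-y\nabla g$ to the other derivatives.

We also need to write forms as sums of squares.

**Lemma 2.1.** *Given a quartic form $h(z)$, one can compute in polynomial time a rational $c>0$ and rational quadratic forms whose squares sum to $h+c|z|^4$. Given a biquadratic form $h(u,v)$, one can likewise write $h+c|u|^2|v|^2$ as a sum of squares of rational bilinear forms. Any $c$ that is at least the sum of the absolute coefficients of $h$ works.*

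*Proof.* Let $\zeta=z\otimes z$ or $\zeta=u\otimes v$. Assign each monomial to one product $\zeta_i\zeta_j$, and so write $h=\zeta^\top H\zeta$ with $H$ symmetric. Then $H+cI$ is diagonally dominant. Hence $h+c|\zeta|^2$ is a nonnegative rational combination of the squares $\zeta_i^2$ and $(\zeta_i\pm\zeta_j)^2$. A weight $a/b=ab/b^2$ is a sum of polynomially many rational squares, because each power of two in the binary expansion of $ab$ is a square or twice a square. ∎

## 3 Hardness of Finding Singular Vectors and Eigenvectors

This section proves the lower bounds.

**Theorem 3.1 (Precise lower bounds for Theorems 1.1 and 1.2).**

1. *SingularVector is PLS-hard for each parity pattern of $(n_1,n_2,n_3)$ with an even entry. It is CLS-hard when all three dimensions are odd.*
2. *For even $d\ge4$, SymEigenvector$_d$ is PLS-hard in even dimension and CLS-hard in odd dimension.*
3. *For odd $d\ge3$, SymEigenvector$_d$ is CLS-hard in both even and odd dimension.*

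Call a polynomial in $(\omega,x)$ *admissible* if it has degree at most four, none of its monomials equals a cube $x_i^3$, and $\omega$ occurs only in monomials of total degree at most two. We use two intermediate problems.

- QuarticKKT: find an $\varepsilon$-KKT point of an admissible $Q$ on $\mathbb S^1\times[-1,1]^n$.
- RegCubicKKT: find an $\varepsilon$-KKT point on $\mathbb S^1\times\mathbb R^N$ of $m(\omega,s)=\frac14|s|^4+p(\omega,s)$, where $p$ is admissible of degree at most three.

The reduction has five stages.

**Stage I.** We encode Iter in a smooth function on the product of a circle and a square.

**Stage II.** We simulate this function with copy gadgets and obtain an instance of QuarticKKT.

**Stage III.** We replace the box constraints by further gadgets and obtain an instance of RegCubicKKT. The CLS-hardness proofs enter here, starting from (F2).

**Stage IV.** We place this instance at every critical point of a quartic form on the sphere.

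**Stage V.** We make the form trilinear.

### 3.1 Stage I: from Iter to a smooth function

Call a continuously differentiable function $f$ on a cube *efficiently smooth* if two conditions hold. First, $|f|$, $|\nabla f|$ and the Lipschitz constant of $\nabla f$ are $O(1)$. Second, $f$ and $\nabla f$ can be evaluated at rational points to within $2^{-\ell}$ in time polynomial in $\ell$ and the input size.

**Lemma 3.1.** *From an instance of Iter one can construct $\varepsilon>0$ and an efficiently smooth $f:[-1,1]^4\to\mathbb R$ such that every $\varepsilon$-KKT point of $f$ on $\mathbb S^1\times[-1,1]^2$ yields a solution.*

Let $\Gamma\subset\mathbb Z^2$ consist of:

- the *row points* $(i,2v)$, for active $v$ and $1\le i\le2v$;
- the *column points* $(2u,j)$, for active $u$ and $2u\le j\le2S(u)$, omitting the heights $j=2v+1$ with $v>u$ active.

Membership in $\Gamma$ is decidable in polynomial time.

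Let $\chi(t)=3t^2-2t^3$. On the unit square with lower left corner $(i,j)\in\mathbb Z^2$, let $\psi(x)$ be the bilinear interpolation of the indicator of $\Gamma$, with interpolation parameters $\chi(x_1-i)$ and $\chi(x_2-j)$. Since $\chi'(0)=\chi'(1)=0$, the function $\psi\ge 0$ has a Lipschitz gradient. Both $\psi$ and $\nabla\psi$ vanish outside $(0,2M+1)^2$.

**Claim 3.1.** *If $\partial_1\psi(x)<0$ and $\partial_2\psi(x)<0$, then $\lfloor x_1\rfloor=2u$ for a solution $u$ of Iter.*

*Proof.* Let $(i,j)=(\lfloor x_1\rfloor,\lfloor x_2\rfloor)$ and consider the unit square at $(i,j)$. Some horizontal side has its left endpoint in $\Gamma$ and its right endpoint outside. Some vertical side has its lower endpoint in $\Gamma$ and its upper endpoint outside. Call such sides *falling*.

The falling horizontal side shows that $i=2u$ for an active $u$. The points of $\Gamma$ with first coordinate $2u+1$ are exactly the points $(2u+1,2v)$ with $v>u$ active.

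Suppose the right side is falling. Then $j=2v$ for such a $v$. The bottom side ends in $\Gamma$, and the top side starts at $(2u,2v+1)\notin\Gamma$. So no horizontal side is falling, a contradiction.

Hence the left side is falling, and so the falling horizontal side is the bottom one. That is, $(2u,j)\in\Gamma$ while $(2u,j+1),(2u+1,j)\notin\Gamma$. In particular, $j$ is not of the form $2v$ with $v>u$ active. So $(2u,j)$ is a column point and $j+1$ is not an omitted height. It follows that $j=2S(u)$ and that $S(u)$ is not active. ∎

Let $\mathcal X=[-1,2M+3]^2$, with diameter $D$. Set $a=(2,2)\in\Gamma$, $b=(2M+2,2M+2)$ and $\Lambda=4(D^2+3)$. Define
$$F_0=|x-b|^2-\Lambda\psi(x),\qquad F_1=\Lambda|x-b|^2-1,\qquad F_2=\Lambda|x-a|^2-2.$$
If $|x-a|\le\frac12$ then $\psi(x)\ge\frac14$. So $\psi(x)+|x-a|^2\ge\frac14$ everywhere, and therefore $F_0-F_2\le-1$ on $\mathcal X$.

The function $F_0$ has a useless KKT point at $b$. We remove it by placing $F_0$ on a closed loop of functions. For $r\in[0,1]$ let
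$$F_r=(1-r)F_0+rF_1,\qquad F_{1+r}=\Lambda|x-(1-r)b-ra|^2-1-r,\qquad F_{2+r}=(1-r)F_2+rF_0.$$
For $\theta=j+t\in\mathbb R/3\mathbb Z$, with $j\in\{0,1,2\}$ and $t\in[0,1]$, set
$$F(\theta,x)=F_{j+\chi(t)}(x)+\tfrac12(\chi(t)-t).$$
Let $\Delta$ denote $\partial_rF_{j+r}(x)$ at $r=\chi(t)$. Then
$$\partial_\theta F=\chi'(t)\left(\Delta+\tfrac12\right)-\tfrac12.\tag{2}$$
This equals $-\frac12$ at the three junctions, so $F$ has a Lipschitz gradient.

**Claim 3.2.** *Let $\varepsilon_0=1/(10\Lambda)$. If $|\partial_\theta F|\le\varepsilon_0$ and $x$ is an $\varepsilon_0$-KKT point of $F(\theta,\cdot)$ on $\mathcal X$, then $\partial_1\psi(x)<0$ and $\partial_2\psi(x)<0$.*

*Proof.* By (2) we have $\Delta>-\frac12$. This excludes $j=2$, where $\Delta=F_0-F_2\le-1$.

Suppose $j=1$, and let $c=(1-r)b+ra\in\mathcal X$. The KKT conditions give $|x-c|_\infty\le\varepsilon_0/(2\Lambda)$. Then $\Delta=-2\Lambda\langle x-c,a-b\rangle-1\le4M\varepsilon_0-1\le-\frac12$, which is also excluded.

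So $j=0$, and $F_r=\alpha|x-b|^2-(1-r)\Lambda\psi-r$ for some $\alpha\ge1$. If $x\notin(0,2M+1)^2$, the KKT conditions give $|x-b|_\infty\le\varepsilon_0/2$. Then $\Delta=(\Lambda-1)|x-b|^2-1\le-\frac12$, which is again excluded.

Thus $x$ is interior and $x_i-b_i\le-1$ for both $i$. From $\partial_iF_r\ge-\varepsilon_0$ we get $(1-r)\Lambda\,\partial_i\psi\le-2+\varepsilon_0<0$. ∎

To finish the proof of Lemma 3.1, rescale $\mathcal X$ to $[-1,1]^2$ and set
$$f(\omega,x)=\zeta(|\omega|^2)\,F\!\left(\tfrac{3}{2\pi}\arg\omega,\ x\right).$$
Here $\zeta$ is a continuously differentiable piecewise cubic that equals $0$ on $[0,\frac14]$ and $1$ on $[\frac12,\infty)$. This $f$ is efficiently smooth. The rescalings change derivatives by $O(1)$ factors, so the two claims apply for sufficiently small $\varepsilon$. ∎

### 3.2 Stage II: from smooth functions to quartic polynomials

**Lemma 3.2.** *QuarticKKT is PLS-hard.*

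A *bounded circuit* is a sequence of gates, together with a bound $B$, given in binary, on the absolute values of all gates over the input cube. Each gate is either a rational affine combination of earlier values or a product of two distinct earlier gates. Distinctness is no restriction, since an affine gate can copy an input or a gate.

We first approximate the gradient of $f$ by the gradient of such a circuit.

**Claim 3.3.** *Given an efficiently smooth $f$ on $[-1,1]^4$ and $\varepsilon>0$, one can construct in polynomial time a bounded circuit $C$ with $|\nabla C-\nabla f|\le\varepsilon$ on the cube.*

*Proof.* Rescale the cube to $[-\frac12,\frac12]^4$. Let $\ell$ be a sufficiently large polynomial in the input size. Call a quantity *negligible* if it is at most $2^{\operatorname{poly}(\ell)-c2^\ell}$ for an absolute constant $c>0$.

*Signs.* The odd polynomial $A(t)=(3t-t^3)/2$ maps $[-1,1]$ increasingly onto itself, with $A'\le\frac32$. On $[0,\frac12]$ we have $A(t)\ge\frac{11}8t$. On $[0,1]$ we have
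$$\tfrac32(1-A(t))\le\left(\tfrac32(1-t)\right)^2\qquad\text{and}\qquad A'(t)\le3(1-t).$$
So for $\frac12\le|t|\le1$, the $\ell$-fold iterate $A^\ell(t)$ is negligibly far from $\operatorname{sgn}t$ and has negligible derivative. The same holds for $A^{5\ell}(t)$ when $2^{-\ell-4}\le|t|\le1$.

*Two grids.* Let $H(t)=\cos(2^\ell\arccos t)$, which is the $\ell$-fold iterate of $2t^2-1$. We have $|H'|\le2^{\ell+1}$ on $[-\frac34,\frac34]$. For $\sigma=\pm1$ let $G_\sigma=\{t\in[-1,1]:H(t)=-\sigma\}$. This set consists of the points $\cos(j\pi/2^\ell)$ with $j$ of a fixed parity, and its gaps are at most $2\pi2^{-\ell}$. If $|t|\le\frac12$ and $\sigma H(t)\ge-\frac12$, then $t$ is at distance at least $2^{-\ell-2}$ from $G_\sigma$.

*Local approximations.* Represent bits by $\pm1$, and Boolean gates by their multilinear extensions. These keep all values in $[-1,1]$.

For each $\sigma\in\{\pm1\}^4$, the circuit locates each $x_i$ in $G_{\sigma_i}$ by binary search. In one step, a Boolean circuit uses the previous answers to compute bits $b_j$ such that $\tilde g=\sum_{j\ge1}2^{-j}b_j$ is within $2^{-\ell-4}$ of the next grid point to be tested. The next answer is $A^{5\ell}((x_i-\tilde g)/2)$.

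From the answers, a Boolean circuit computes a point $x^\sigma$ of the cube within $O(2^{-\ell})$ of the located cell. It also computes $f(x^\sigma)$ and $\nabla f(x^\sigma)$ to within $4^{-\ell}$. Let $f_\sigma(x)$ be the resulting first-order Taylor polynomial, evaluated at $x$. The output is
$$C=\sum_\sigma w_\sigma f_\sigma,\qquad w_\sigma=\prod_{i=1}^4\frac{1+\sigma_iA^\ell(H(x_i))}{2}.$$
All gate values, and hence all their gradients, are bounded by $2^{\operatorname{poly}(\ell)}$ on the cube. The weights are nonnegative, sum to one, and satisfy $|\nabla w_\sigma|=O(3^\ell)$.

*Error.* Fix $x$. Call $\sigma$ *good* if $\sigma_iH(x_i)\ge-\frac12$ for all $i$. If $\sigma$ is not good, then $w_\sigma$ and $\nabla w_\sigma$ are negligible.

If $\sigma$ is good, induction over the search steps shows that every comparison has an argument of absolute value at least $2^{-\ell-4}$. So every bit is negligibly far from its intended value and has negligible gradient. Hence $|f_\sigma-f|=O(4^{-\ell})$ and $|\nabla f_\sigma-\nabla f|=O(2^{-\ell})$ at $x$. Therefore
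$$\nabla C-\nabla f=\sum_\sigma w_\sigma(\nabla f_\sigma-\nabla f)+\sum_\sigma(f_\sigma-f)\nabla w_\sigma$$
is $O((3/4)^\ell)$ plus a negligible term. ∎

Let $C$ have inputs $\xi=(\omega,x)$ and gates $g_1,\dots,g_r$, the last being the output. Introduce a variable $z_j\in[-B-1,B+1]$ for each gate, and regard $g_j$ as a polynomial in $\xi,z_1,\dots,z_{j-1}$. Attach one gadget (1) to each gate:
$$Q(\xi,z)=z_r+\sum_{j=1}^r\frac{K_j}2(z_j-g_j)^2,\qquad K_j=\rho^{-(r+1-j)}.$$
Products involve two distinct gates, and $\omega$ is read only by affine gates. So $Q$ is admissible, and it remains so when $z$ is rescaled to $[-1,1]^r$.

**Claim 3.4.** *For sufficiently small $\rho$, every $\rho$-KKT point of $Q$ satisfies $\nabla_\xi Q=\nabla C(\xi)+O(\rho)$.*

*Proof.* Let $y_j=K_j(z_j-g_j)$ be the adversaries' values, and let $z_j^*$ be the true gate values at $\xi$. We have
$$\partial_{z_j}Q=y_j-\sum_{l>j}y_l\,\partial_{z_j}g_l+\mathbf 1[j=r].\tag{3}$$
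Since $y_l=O(K_l)$ on the box, this equals $K_j(z_j-g_j+O(\rho))$.

Suppose that $z_l=z_l^*+O(\rho)$ for all $l<j$. Then $g_j=z_j^*+O(\rho)$ with $|z_j^*|\le B$, so the KKT conditions fail at $z_j=\pm(B+1)$. Thus $z_j$ is interior, (3) is at most $\rho$ in absolute value, and $z_j=z_j^*+O(\rho)$. By induction this holds for all $j$.

By the chain rule, $\nabla C=\sum_jb_j\nabla_\xi g_j$, where
$$b_j=\mathbf 1[j=r]+\sum_{l>j}b_l\,\partial_{z_j}g_l(\xi,z^*).$$
Backward induction in (3) gives $y_j=-b_j+O(\rho)$. Hence $\nabla_\xi Q=-\sum_jy_j\nabla_\xi g_j=\nabla C+O(\rho)$.

In both inductions the hidden factor is multiplied by at most a fixed $O(1)$ quantity per gate, so it keeps polynomial bit length. ∎

Lemma 3.2 now follows from (F1), Lemma 3.1, and Claims 3.3 and 3.4. ∎

### 3.3 Stage III: from box constraints to adversaries

**Lemma 3.3.** *QuarticKKT reduces to RegCubicKKT, with $N$ of any prescribed parity. The reduction preserves $\omega$-freeness.*

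Let $(Q,\varepsilon)$ be the instance, and let $Q_4(x)$ be the degree-four part of $Q$. Compute $Z\ge1$ such that, for all $\omega\in\mathbb S^1$:

- $|Q_4(x)|\le Z|x|_\infty^4$;
- $|\partial_{x_i}Q|\le Z|x|_\infty^3$ whenever $|x|_\infty\ge1$;
- $\partial_{x_i}Q$ and $\partial_\varphi Q$ are $Z$-Lipschitz in $x\in[-2,2]^n$ with respect to $|\cdot|_\infty$.

Set $\gamma=\varepsilon/(4Z)$ and $K=2Z/\gamma$. Let $k$ be the least integer with $2^k\ge4K/\gamma^3$, and set $\delta=\gamma/(4K\cdot16^k)$.

We attach a chain of squaring gadgets to each $x_i$. Introduce variables $z_{i,1},\dots,z_{i,k}$, write $z_{i,0}=x_i$ and $z_{i,k+1}=0$, and let
$$f=Q(\omega,x)+\sum_{i=1}^n\sum_{j=0}^k\frac K2\left(z_{i,j}^2-z_{i,j+1}\right)^2.$$
All variables other than $\omega$ now range over $\mathbb R$.

Repeated squaring sends a number well inside $[-1,1]$ to almost zero, so the adversaries in its chain stay idle. For a number outside the interval, the chain cannot be satisfied, and the adversaries push it back.

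**Claim 3.5.** *Consider a $\delta$-KKT point of $f$. Let $\hat x_i=x_i$ if $|x_i|\le1-\gamma$, and $\hat x_i=\operatorname{sgn}x_i$ otherwise. Then $(\omega,\hat x)$ is an $\varepsilon$-KKT point of $Q$ on $\mathbb S^1\times[-1,1]^n$.*

*Proof.* We drop the index $i$ within a chain. Let $y_j=K(z_j^2-z_{j+1})$, which is the adversary's value up to sign. The KKT conditions read
$$|\partial_{x_i}Q+2z_0y_0|\le\delta,\qquad|2z_jy_j-y_{j-1}|\le\delta\quad(1\le j\le k).\tag{4}$$

*Step 1: $|x|_\infty<1+\gamma$.* Suppose not, and take the chain of a coordinate of largest absolute value. By (4), $|y_0|\le Zz_0^2$.

Assume $|z_j|\ge1+\gamma$ and $|y_j|\le Zz_j^2$. Then
$$z_{j+1}=z_j^2-y_j/K\ge(1-\gamma/2)z_j^2\ge1+\gamma.$$
If $j<k$, then (4) also gives $|y_{j+1}|\le(Zz_j^2+\delta)/((2-\gamma)z_j^2)\le Z\le Zz_{j+1}^2$. By induction $z_{k+1}\ge1+\gamma$, a contradiction.

*Step 2: $|z_j|\le2$ in every chain.* Otherwise the largest value $\mu=|z_j|>2$ in some chain is attained at an index $j\ge1$. Dividing (4) by $K$ gives
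$$|2z_j^3+z_j-2z_jz_{j+1}-z_{j-1}^2|\le1.$$
So $2\mu^3+\mu\le3\mu^2+1$, which is false for $\mu>2$.

*Step 3: $y_j\ge-(4^{k-j}-1)\delta$ for all $j$, and $z_j\ge-\delta$ for $j\ge1$.* We use backward induction, starting from $y_k=Kz_k^2\ge0$. Suppose the bound on $y_j$ holds for some $j\ge1$. By (4),
$$z_j(K+2y_j)\ge Kz_{j-1}^2-\delta\ge-\delta.$$
Since $K+2y_j\ge1$, we get $z_j\ge-\delta$.

The product $2z_jy_j$ can be negative in two ways. If $y_j<0<z_j$, it is at least $4y_j$ by Step 2. If $z_j<0<y_j$, it is at least $z_j(K+2y_j)\ge-\delta$. Thus
$$y_{j-1}\ge-4(4^{k-j}-1)\delta-2\delta\ge-(4^{k-j+1}-1)\delta.$$

*Step 4: if $|x_i|\le1-\gamma$, then $|y_0|\le\gamma$.* Put $\rho=4^k\delta\le\gamma(1-\gamma)$. By Step 3, $|z_{j+1}|\le z_j^2+\rho$. By induction,
$$|z_j|\le1-\gamma\qquad\text{and}\qquad|z_j|\le(1-\gamma)^{2^j}+(2^j-1)\rho.$$
So $y_k\le K(e^{-\gamma2^k}+2^k\rho)$. By (4), $|y_{j-1}|+\delta\le2(|y_j|+\delta)$. Using $e^{-t}\le2/t^2$, we obtain
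$$|y_0|\le2^kKe^{-\gamma2^k}+16^kK\delta+2^k\delta\le\frac\gamma2+\frac\gamma4+\frac\gamma4=\gamma.$$

*Step 5: conclusion.* If $|x_i|\le1-\gamma$, then $|\partial_{x_i}Q|\le3\gamma$ by (4) and Step 4. If $x_i>1-\gamma$, then $\partial_{x_i}Q\le\delta+4\rho\le\gamma$ by (4) and Step 3. Symmetrically, $\partial_{x_i}Q\ge-\gamma$ if $x_i<-1+\gamma$. Also $|\partial_\varphi Q|\le\delta$.

By Step 1, $|\hat x-x|_\infty\le\gamma$. So passing to $\hat x$ changes each derivative by at most $Z\gamma$, and $(Z+3)\gamma\le\varepsilon$. ∎

It remains to put the quartic part into the required form. Let $z$ collect all the variables $z_{i,j}$ with $0\le j\le k$. The degree-four part of $f$ is
$$f_4=Q_4+\frac K2\sum_{i,j}z_{i,j}^4\ \ge\ \frac K4\sum_{i,j}z_{i,j}^4.$$
Scale $f$ and $\delta$ by a suitable positive rational. By Lemma 2.1 we may then write $\frac14|z|^4-f_4=\frac12\sum_lq_l(z)^2$ with quadratic forms $q_l$. Adding a zero form adjusts the parity of their number. With $s=(z,w)$, define
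$$m(\omega,s)=\tfrac14|s|^4+(f-f_4)+\sum_l\left(\tfrac12L^2w_l^2-Lw_lq_l(z)\right).$$
No cube has been introduced, so this is an instance of RegCubicKKT.

**Claim 3.6.** *If $L\ge1$ and $(\omega,z,w)$ is an $L^{-2}$-KKT point of $m$, then $(\omega,z)$ is an $O(L^{-2})$-KKT point of $f$.*

*Proof.* Let $\kappa=L^2/(L^2+|s|^2)\in(0,1]$. The conditions for $w$ give $Lw_l=\kappa q_l(z)+O(L^{-3})$. Substitute this into the conditions for $z$, and use $\nabla f_4=|z|^2z-\sum_lq_l\nabla q_l$:
$$\nabla_zf+|w|^2z+(1-\kappa)\sum_lq_l\nabla q_l=O(L^{-2})(1+|z|).$$
Take the inner product with $z$. The second and third terms contribute nonnegative amounts, so $4f_4(z)\le O(1+|z|^3)$. Hence $|z|=O(1)$.

It follows that $|w|=O(1/L)$ and $1-\kappa=O(L^{-2})$, so $\nabla_zf=O(L^{-2})$. Finally, $\partial_\varphi f=\partial_\varphi m$. ∎

Choosing $L$ sufficiently large proves Lemma 3.3. ∎

### 3.4 Stage IV: from Euclidean space to the sphere

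**Lemma 3.4.** *RegCubicKKT reduces to SymEigenvector$_4$ in dimension $6N$. Its $\omega$-free instances reduce to SymEigenvector$_4$ in dimension $3N$.*

We prove both statements at once, taking $\mathbb F=\mathbb C$ for the first and $\mathbb F=\mathbb R$ for the second. A complex variable stands for two real ones. The gradient of a real function in a complex variable is read as a complex number.

**Extending the instance to $\mathbb F^N$.** We define $\tilde m(\omega,t)=\frac14|t|^4+\tilde p(\omega,t)$ for $t\in\mathbb F^N$. If $\mathbb F=\mathbb R$, let $\tilde p=p$. If $\mathbb F=\mathbb C$, obtain $\tilde p$ from $p$ as follows:

- replace each cubic monomial $s_is_js_l$ by $\operatorname{Re}(t_it_j\bar t_l)$;
- replace $s$ by $\operatorname{Re}t$ in all other monomials;
- add $L|\operatorname{Im}t|^2$, for a new parameter $L\ge1$.

Uniformly in $L$ we have $\langle\nabla_t\tilde m,t\rangle\ge|t|^4-O(1+|t|^3)$. So at a $(1/L)$-KKT point of $\tilde m$ we have $|t|=O(1)$. The conditions for $\operatorname{Im}t$ then give $\operatorname{Im}t=O(1/L)$. Hence $(\omega,\operatorname{Re}t)$ is an $O(1/L)$-KKT point of $m$.

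We fix a sufficiently large $L$. It now suffices to find an $\varepsilon$-KKT point of $\tilde m$ for a given $\varepsilon$.

**The base form.** The variables are $X_a\in\mathbb F$ for $a=(b,i)\in\{0,1,2\}\times[N]$. We call $b$ the *block* of $a$, and order the blocks cyclically. Let $0<\beta\le1/(4N)$ be a parameter, and give $a$ the *height* $h_a=b+\beta i$. Define a symmetric matrix by
$$A_{ac}=A_{ca}=\begin{cases}(h_a+h_c)/2&\text{if $a$ and $c$ are in the same block,}\\ h_a&\text{if the block of $c$ follows the block of $a$.}\end{cases}$$
Write $\pi_a=|X_a|^2$ and $P_0(X)=\frac14\pi^\top A\pi$. Then $\nabla_aP_0=(A\pi)_aX_a$.

We will see that every critical point of $P_0$ has a single nonzero coordinate $a$. Near it, $P_0$ is nondegenerate in the other coordinates of the same block and in the preceding block. In the variables $u$ of the following block it behaves like $\frac14\sigma_b|u|^4$, where $\sigma_0=\sigma_1=1$ and $\sigma_2=-2$. This supplies the leading term of $\tilde m$.

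**The perturbation.** Let $\delta$ be a parameter chosen after $\beta$. For $a$ in block $b$, let $u\in\mathbb F^N$ denote the variables of block $b+1$, and set
$$R_a(X_a,u)=\sigma_b\,\delta^4|X_a|^4\ \tilde p\!\left(\frac{X_a^2}{|X_a|^2},\ \frac{u}{\delta X_a}\right).$$
This is a real quartic form. Indeed, $u/X_a=\bar X_au/|X_a|^2$. So a cubic term $\operatorname{Re}(t_it_j\bar t_l)$ becomes $\sigma_b\delta\operatorname{Re}(\bar X_au_iu_j\bar u_l)$. All other terms of $\tilde p$ have degree at most two in $(\omega,t)$, so the factor $|X_a|^4$ clears their denominators.

Each monomial of $R_a$ has degree $j$ in $X_a$, degree $4-j$ in $u$, and coefficient $O(\delta^j)$, for some $1\le j\le4$. The output of the reduction is
$$P=P_0+\sum_aR_a,\qquad\text{with accuracy }\delta^5.$$
Let $X$ be $\delta^5$-critical for $P$, with multiplier $\lambda$.

**Claim 3.7.** *There is an index $a$ with $\sum_{c\ne a}\pi_c=O(\delta^{1/8})$.*

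*Proof.* We have $|X_a|\,|(A\pi)_a-\lambda|=O(\delta)$ for all $a$. Therefore
$$\sqrt{\pi_a\pi_c}\ \big|(A\pi)_c-(A\pi)_a\big|=O(\delta)\qquad\text{for all }a,c.\tag{5}$$
Suppose that $a$ and $c$ share a block and $h_c>h_a$. Row $c$ of $A$ is entrywise at least row $a$, and exceeds it by at least $\beta/2$ in column $a$. So (5) gives $\min(\pi_a,\pi_c)=O(\delta^{1/2})$. In each block, all entries of $\pi$ except a largest one are thus $O(\delta^{1/2})$.

Denote the indices of these largest entries by $0,1,2$, according to their blocks. Then $h_1-h_0\ge\frac12$ and $h_2-h_1\ge\frac12$. Up to errors $O(\delta^{1/2})$,
$$\begin{aligned}(A\pi)_2-(A\pi)_1&=(h_2-h_0)\pi_0+(h_2-h_1)\pi_2,\\(A\pi)_2-(A\pi)_0&=(h_2-h_0)\pi_0+(h_1-h_0)\pi_1,\\(A\pi)_1-(A\pi)_0&=(h_1-h_0)\pi_1-(h_2-h_1)\pi_2.\end{aligned}$$
By (5) and the first two lines, $\min(\pi_1,\pi_2)$ and $\min(\pi_0,\pi_2)$ are $O(\delta^{1/4})$. If $\pi_2$ is the largest of the three entries, we are done. Otherwise $\pi_2=O(\delta^{1/4})$, and the third line gives $\min(\pi_0,\pi_1)=O(\delta^{1/8})$. ∎

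Fix this $a$ and let $b$ be its block. For small $\delta$, the coordinate $X_a$ is the largest one and $|X_a|\ge\frac12$. Let $u$ be the variables of block $b+1$, and let $v$ collect all variables other than $X_a$ and $u$. We decode $X$ as
$$\omega=X_a^2/|X_a|^2,\qquad t=u/(\delta X_a).$$

**Claim 3.8.** *If first $\beta$ and then $\delta$ are chosen sufficiently small, then $(\omega,t)$ is an $\varepsilon$-KKT point of $\tilde m$.*

*Proof.* We do not yet know that $t$ is bounded, so we keep track of $\tau=1+|t|^3$. Note that $|u|\le\delta|t|$.

*Step 1: the other perturbations.* Let $E=\sum_{c\ne a}R_c$. Every monomial of $E$ has coefficient $O(\delta)$ and is of one of three types:

1. it has degree at least two in $v$;
2. it is linear in $v$ and cubic in $u$;
3. it is quartic in $u$, with coefficient $O(\delta^4)$.

For $c$ in block $b$ or $b+1$ this is immediate, since $R_c$ then involves only $u$ and $v$. For $c$ in block $b-1$, the variable $X_c$ belongs to $v$. A monomial linear in $X_c$ comes from a cubic monomial of $p$. That monomial is not a cube, so it contributes a second factor from $v$. Consequently
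$$\nabla_vE=O(\delta|v|+\delta^4\tau),\qquad\nabla_{(X_a,u)}E=O(\delta|v|+\delta^7\tau).$$

*Step 2: $v$ is negligible.* If $X_c$ belongs to $v$, then $|A_{ca}-A_{aa}|\ge\beta/2$. By Claim 3.7, $|(A\pi)_c-(A\pi)_a|\ge\beta/4$. Eliminating $\lambda$ between the conditions for $a$ and $c$ gives
$$|X_a|\,|X_c|\,\big|(A\pi)_c-(A\pi)_a\big|\le|\nabla_cE|+|X_c|\,|\nabla_a(R_a+E)|+2\delta^5.$$
So $|v|=O(\delta|v|+\delta^4\tau)$. For small $\delta$ this yields
$$|v|=O(\delta^4\tau),\qquad\nabla_{(X_a,u)}E=O(\delta^5\tau).$$
Since $\nabla_aR_a=O(\delta^4\tau)$, the condition for $a$ gives $\lambda=(A\pi)_a+O(\delta^4\tau)$.

*Step 3: the gradient in $t$.* Let $c=(b+1,i)$. We have $A_{ca}=A_{aa}$, and $|A_{ce}-A_{ae}-\sigma_b|\le\beta N$ for every $e$ in block $b+1$. Thus
$$(A\pi)_c-\lambda=\sigma_b(1+\kappa_i)|u|^2+O(\delta^4\tau),\qquad\text{where }|\kappa_i|\le\beta N.$$
Moreover,
$$|u|^2u_i=\delta^3|X_a|^2X_a\,|t|^2t_i,\qquad\nabla_{u_i}R_a=\sigma_b\delta^3|X_a|^2X_a\,\nabla_{t_i}\tilde p.$$
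Dividing the condition for $c$ by $\sigma_b\delta^3|X_a|^2X_a$ gives $(1+\kappa_i)|t|^2t_i+\nabla_{t_i}\tilde p=O(\delta\tau)$. Hence
$$|\nabla_t\tilde m|\le\beta N|t|^3+O(\delta\tau).\tag{6}$$

On the other hand, $|\nabla_t\tilde m|\ge|t|^3-C(1+|t|^2)$, where $C$ depends only on $\tilde m$. Once $\delta$ is so small that the last term of (6) is at most $\tau/4$, we get $|t|\le C'$, where $C'$ also depends only on $\tilde m$. Choose $\beta$ with $\beta NC'^3\le\varepsilon/2$. Then (6) is at most $\varepsilon$ for sufficiently small $\delta$.

*Step 4: the derivative in $\varphi$.* This is needed only for $\mathbb F=\mathbb C$. Multiply $(X_a,u)$ by $e^{\mathrm i\alpha}$ and keep $v$ fixed. This motion stays on the sphere and has speed at most one. It preserves $P_0$ and $t$, and multiplies $\omega$ by $e^{2\mathrm i\alpha}$. The derivative of $P$ at $\alpha=0$ is therefore
$$2\sigma_b\delta^4|X_a|^4\,\partial_\varphi\tilde m+O(\delta^5\tau).$$
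Its absolute value is at most $\delta^5$, so $\partial_\varphi\tilde m=O(\delta)$. ∎

This proves Lemma 3.4. ∎

### 3.5 Stage V: from quartic to trilinear

**Lemma 3.5.** *SymEigenvector$_4$ in dimension $n$ reduces to SingularVector in format $n_1\times n\times n_3$, where $n_1$ and $n_3$ have any prescribed parities.*

Let $(P,\varepsilon)$ be the instance. Adding a multiple of $|v|^4$ does not change the $\varepsilon$-critical points. So by Lemma 2.1 we may assume that $P(v)=\sum_{j\in\mathbb Z/r\mathbb Z}q_j(v)^2$. Adding a zero form gives $r$ the parity required of $n_1$.

Let $n_1=3r$, and split $[3r]$ into the parts $U=\{1,\dots,r\}$ and $U'=\{r+1,\dots,3r\}$. For a parameter $0<\beta\le1/(12r)$, set $d_k=1+\beta k$ on $U$ and $d_k=\beta k$ on $U'$. Define a symmetric matrix $B(v)$ by $B_{kl}=q_{k+l}(v)$ if $k$ and $l$ lie in different parts, and $B_{kl}=0$ otherwise. Then
$$\sum_lB_{kl}^2=2P\quad(k\in U),\qquad\sum_lB_{kl}^2=P\quad(k\in U').\tag{7}$$
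For a parameter $\delta\le1$, chosen after $\beta$, let
$$G(u,v)=|v|^2\sum_kd_ku_k^2+\delta\,u^\top B(v)u.$$
By Lemma 2.1, $G+c|u|^2|v|^2=\sum_{j=1}^{n_3}b_j(u,v)^2$, with bilinear forms $b_j$ and with $c$ independent of $\delta$. We again adjust the parity with a zero form. The output is
$$T(u,v,w)=\sum_jw_j\,b_j(u,v),\qquad\text{with accuracy }\delta^3.$$

At a solution, $u$ will be close to some $\pm e_k$. Each other coordinate $u_l$ then acts like the variable $y$ in (1): it takes a value proportional to $B_{kl}(v)$ and passes the derivative of $B_{kl}^2$ to $v$. By (7), these contributions add up to approximately a multiple of $\nabla P$, whatever $k$ is.

**Claim 3.9.** *If first $\beta$ and then $\delta$ are chosen sufficiently small, and $(u,v,w)$ is $\delta^3$-critical for $T$, then $v$ is $\varepsilon$-critical for $P$.*

*Proof.* On unit vectors $\sum_jb_j^2=O(1)$, so the operator norm of $T$ is $O(1)$. With $\sigma=T(u,v,w)$, we have $|b(u,v)-\sigma w|\le\delta^3$. Hence
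$$\nabla_u\sum_jb_j^2=2\sigma\nabla_uT+O(\delta^3)=2\sigma^2u+O(\delta^3),$$
and likewise for $v$. So $(u,v)$ is $O(\delta^3)$-critical for $G$. That is, for some $\lambda$ and $\mu$,
$$(d_l-\lambda)u_l+\delta(Bu)_l=O(\delta^3)\ \text{ for all }l,\qquad\delta\,\nabla_v(u^\top Bu)=\mu v+O(\delta^3).\tag{8}$$

Let $u_k$ be a coordinate of largest absolute value. Since (8) is unchanged by negating $u$, assume $u_k>0$. Then $\lambda=d_k+O(\delta)$. The numbers $d_l$ are at least $\beta$ apart, so $u_l=O(\delta)$ for $l\ne k$, and $u_k=1-O(\delta^2)$. Substituting back into (8) gives
$$u_l=\frac{\delta B_{kl}}{d_k-d_l}+O(\delta^2)\qquad(l\ne k).$$
Therefore
$$\nabla_v(u^\top Bu)=2\sum_{l\ne k}u_l\nabla B_{kl}+O(\delta^2)=\delta\sum_{l\ne k}\frac{\nabla(B_{kl}^2)}{d_k-d_l}+O(\delta^2).$$

Only indices $l$ in the part not containing $k$ contribute. For these, $1/(d_k-d_l)$ is within $4r\beta$ of $1$ if $k\in U$, and within $4r\beta$ of $-1$ if $k\in U'$. By (7), the last sum is within $C\beta$ of $2\nabla P$ or of $-\nabla P$, where $C$ depends only on the forms $q_j$.

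Dividing the second equation of (8) by $\delta^2$ shows that $v$ is $(C\beta+O(\delta))$-critical for $P$. ∎

This proves Lemma 3.5. ∎

### 3.6 Completing the proof

For odd order we need a simpler variant of Stage IV.

**Lemma 3.6.** *The $\omega$-free instances of RegCubicKKT reduce to SymEigenvector$_3$ in dimension $N+1$.*

*Proof.* Let $p_j$ be the degree-$j$ part of $p$, and set
$$P(x_0,x)=-\tfrac23x_0^3-x_0|x|^2+\delta p_3(x)+\delta^2x_0p_2(x)+\delta^3x_0^2p_1(x).$$
Consider a $\delta^5$-critical point. After negating it if necessary, $x_0\ge0$. Eliminating the multiplier gives $|x_0\nabla_xP-x\,\partial_{x_0}P|\le2\delta^5$. Put $x=\delta s$ and divide by $\delta^3$:
$$|s|^2s+x_0\nabla p_3(s)+x_0^2\nabla p_2(s)+x_0^3\nabla p_1-\delta^2\big(p_2(s)+2x_0p_1(s)\big)s=O(\delta^2).$$
For small $\delta$ this forces $|s|=O(1)$. Then $x_0=1-O(\delta^2)$, and so $\nabla m(s)=O(\delta^2)$. ∎

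*Proof of Theorem 3.1.* By Lemmas 3.2, 3.3 and 3.4, SymEigenvector$_4$ is PLS-hard in even dimension.

A quadratic polynomial is admissible. So by (F2) and Lemma 3.3, the $\omega$-free instances of RegCubicKKT are CLS-hard for either parity of $N$. Lemma 3.4 with odd $N$ shows that SymEigenvector$_4$ is CLS-hard in odd dimension. Lemma 3.6 shows that SymEigenvector$_3$ is CLS-hard for both parities.

Multiplying a form by the squared norm of its argument raises its degree by two and preserves its $\varepsilon$-critical points. This proves parts 2 and 3. Part 1 follows from Lemma 3.5, after permuting the three modes if necessary. ∎

## 4 PLS-membership and CLS-membership

The matching upper bounds follow from one statement about products of spheres.

**Theorem 4.1.** *Fix $d$ and $k$. Finding an $\varepsilon$-critical point of a polynomial $P$ of degree $d$ on $\mathbb R^{n_1}\times\dots\times\mathbb R^{n_k}$ is in PLS. When all $n_i$ are odd, it is in CLS.*

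Define
$$V_i(x)=|x_i|^2\nabla_{x_i}P-\langle\nabla_{x_i}P,x_i\rangle x_i.$$
This vector is orthogonal to $x_i$. A tuple of unit vectors is $\varepsilon$-critical exactly when $|V_i|\le\varepsilon$ for all $i$. By (F3), the theorem follows from the next two claims.

**Claim 4.1.** *The problem is in PLS.*

*Proof.* Cover each sphere by two stereographic charts with parameters in $[-1,1]^{n_i-1}$. The candidate solutions are the tuples whose parameters lie on a grid of mesh $\eta$. They consist of rational unit vectors.

Suppose that a candidate $x$ is not $\varepsilon$-critical. Replace each $x_i$ by the normalization of $x_i-V_i/L$. For a sufficiently large $L=O(1)$, Taylor's theorem shows that $P$ decreases by at least $\varepsilon^2/(2L)$. Rounding to a candidate changes $P$ by $O(\eta)$. So for sufficiently small $\eta$, the integer potential $\lfloor8LP/\varepsilon^2\rfloor$ strictly decreases. Every local optimum is therefore a solution. ∎

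**Claim 4.2.** *If all $n_i$ are odd, the problem is in PPAD.*

*Proof.* We follow a homotopy from a vector field whose zeros are known and all have the same orientation.

*The starting field.* In an odd-dimensional space, let $e$ be the first basis vector. Let $J$ annihilate $e$ and rotate the remaining coordinates in pairs by a right angle. On the shell $\frac12\le|x|\le\frac32$ define
$$W(x)=(1-\kappa)\big((|x|^2-1)x+Jx\big)+\kappa\,(x-p).$$
Here $p$ is a nearest pole $\pm e$. The cutoff $\kappa\in[0,1]$ is a piecewise linear function of $|x-p|^2$, equal to $1$ for $|x-p|\le\frac18$ and to $0$ for $|x-p|\ge\frac14$.

Let $x'$ be the component of $x$ orthogonal to $e$. The component of $W$ orthogonal to $e$ is $\alpha x'+(1-\kappa)Jx'$ for a scalar $\alpha$, and $\alpha=1$ when $\kappa=1$. So it vanishes only if $x'=0$. On the axis, the two terms of $W$ point in the same direction and vanish only at the poles. Hence the poles are the only zeros of $W$.

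The norm $|W(x)|$ depends only on $\langle x,e\rangle$ and $|x'|$. By compactness, it is at least an absolute positive constant at distance $\frac1{16}$ or more from the poles.

*The homotopy.* Let $\Omega\subset\mathbb R^n$ be the product of the $k$ shells, where $n=\sum_in_i$. For $\tau\in[0,1]$ put
$$H_i(x,\tau)=(1-\tau)W(x_i)+\tau\big((|x_i|^2-1)x_i+V_i(x)\big).$$
If $|x_i|\in\{\frac12,\frac32\}$, then $\langle H_i,x_i\rangle=(|x_i|^2-1)|x_i|^2$. So $H$ is bounded away from zero on $\partial\Omega\times[0,1]$.

*The graph.* Take the Freudenthal triangulation of $\mathbb R^n\times[0,1]$ with a sufficiently small mesh $\eta$, where $1/\eta$ is an integer. Keep the simplices whose vertices lie in $\Omega\times[0,1]$. Label a vertex by the index of the first positive coordinate of $H$, or by $0$ if there is none. A *door* is an $n$-dimensional face carrying all the labels $0,\dots,n$.

On a door, every coordinate of $H$ takes both a positive and a nonpositive value, so $H=O(\eta)$ there. In particular, no door is near $\partial\Omega\times[0,1]$.

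Each $(n+1)$-simplex has zero or two doors. As in the oriented proof of Sperner's lemma, the labels mark one as an entrance and the other as an exit, consistently between neighbouring simplices. This gives a directed graph with in- and out-degrees at most one, in which neighbours can be computed in polynomial time. Its paths can end only at doors with $\tau\in\{0,1\}$.

*The doors at $\tau=0$.* Such a door lies near a tuple $p$ of poles, where $H=x-p$. Its vertices form a chain $v^0<\dots<v^n$ in which each step increases a different coordinate by $\eta$. The set of positive coordinates of $H$ grows along the chain, so the labels must be $0,n,n-1,\dots,1$ in this order. This determines the order of the steps and forces $v^0=p$. Conversely, that simplex is a door.

So there are exactly $2^k$ doors at $\tau=0$. They are translates of one another with the same labels, so we may orient the graph to make all of them sources.

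*The doors at $\tau=1$.* By (F4), finding another end of a path is in PPAD, and such an end has a door at $\tau=1$. At a vertex $x$ of this door, the two orthogonal summands of each $H_i$ are both $O(\eta)$. Hence $|x_i|=1+O(\eta)$ and $V_i=O(\eta)$. Rounding to rational unit vectors gives an $\varepsilon$-critical point. ∎

Theorems 3.1 and 4.1 together prove Theorems 1.1 and 1.2.

## 5 Open Problems

Two cases are not covered by our classification.

- For symmetric tensors of odd order in even dimension, we have shown only CLS-hardness and membership in PLS. A generic cubic form in $n$ variables has $2^n-1$ complex eigenvectors up to scaling [CS13]. This number is odd, which gives a second reason for a real eigenvector to exist and suggests that the problem is not PLS-hard. What is its exact complexity?
- Our hard instances of SingularVector have one dimension much larger than the other two. Do the lower bounds hold for the format $n\times n\times n$?

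## References

[AGHKT14] A. Anandkumar, R. Ge, D. Hsu, S. Kakade, M. Telgarsky. Tensor decompositions for learning latent variable models. *JMLR*, 2014.

[AH26] A. A. Ahmadi, G. Hall. On approximate computation of critical points. arXiv:2601.21917, 2026.

[APY26] I. Anagnostides, I. Panageas, J. Yan. The complexity of Nash equilibrium in network congestion and coordination games. arXiv:2609.33225, 2026.

[BAC19] N. Boumal, P.-A. Absil, C. Cartis. Global rates of convergence for nonconvex optimization on manifolds. *IMA J. Numer. Anal.*, 2019.

[BM04] J. Buresh-Oppenheim, T. Morioka. Relativized NP search problems and propositional proof systems. *CCC*, 2004.

[BR21] Y. Babichenko, A. Rubinstein. Settling the complexity of Nash equilibrium in congestion games. *STOC*, 2021.

[CS13] D. Cartwright, B. Sturmfels. The number of eigenvalues of a tensor. *Linear Algebra Appl.*, 2013.

[DDV00] L. De Lathauwer, B. De Moor, J. Vandewalle. On the best rank-1 and rank-$(R_1,\dots,R_N)$ approximation of higher-order tensors. *SIAM J. Matrix Anal. Appl.*, 2000.

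[DGP09] C. Daskalakis, P. Goldberg, C. Papadimitriou. The complexity of computing a Nash equilibrium. *SIAM J. Comput.*, 2009.

[DP11] C. Daskalakis, C. Papadimitriou. Continuous local search. *SODA*, 2011.

[FGHS22] J. Fearnley, P. Goldberg, A. Hollender, R. Savani. The complexity of gradient descent: CLS = PPAD ∩ PLS. *J. ACM*, 2022.

[FGHS25] J. Fearnley, P. Goldberg, A. Hollender, R. Savani. The complexity of computing KKT solutions of quadratic programs. *J. ACM*, 2025. arXiv:2311.13738.

[GH21] P. Goldberg, A. Hollender. The Hairy Ball problem is PPAD-complete. *J. Comput. Syst. Sci.*, 2021.

[HL13] C. Hillar, L.-H. Lim. Most tensor problems are NP-hard. *J. ACM*, 2013.

[HL18] S. Hu, G. Li. Convergence rate analysis for the higher order power method in best rank one approximations of tensors. *Numer. Math.*, 2018.

[HMN24] A. Hollender, G. Maystre, S. G. Nagarajan. The complexity of two-team polymatrix games with independent adversaries. arXiv, 2024.

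[HZ23] A. Hollender, M. Zampetakis. The computational complexity of finding stationary points in non-convex optimization. *COLT*, 2023. arXiv:2310.09157.

[JPY88] D. Johnson, C. Papadimitriou, M. Yannakakis. How easy is local search? *J. Comput. Syst. Sci.*, 1988.

[KM11] T. Kolda, J. Mayo. Shifted power method for computing tensor eigenpairs. *SIAM J. Matrix Anal. Appl.*, 2011.

[Lim05] L.-H. Lim. Singular values and eigenvalues of tensors: a variational approach. *CAMSAP*, 2005.

[Maj26] A. Majumdar. Tensor spectral threshold is $\exists\mathbb R$-hard. arXiv:2605.00917, 2026.

[Mor01] T. Morioka. *Classification of search problems and their definability in bounded arithmetic.* Master's thesis, University of Toronto, 2001.

[MP91] N. Megiddo, C. Papadimitriou. On total functions, existence theorems and computational complexity. *Theor. Comput. Sci.*, 1991.

[Nes03] Y. Nesterov. Random walk in a simplex and quadratic optimization over convex polytopes. CORE Discussion Paper, 2003.

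[Qi05] L. Qi. Eigenvalues of a real supersymmetric tensor. *J. Symbolic Comput.*, 2005.

[SY91] A. Schäffer, M. Yannakakis. Simple local search problems that are hard to solve. *SIAM J. Comput.*, 1991.
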